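\documentclass[a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\disc{\mathbb{D}}
\newcommand\bD{\mathbf{D}}
\newcommand\St{\operatorname{St}}
\newcommand\dist{\operatorname{dist}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\title{Lipschitz Extension and a Curvature Inequality for the
Kobayashi, Thompson and Hilbert Geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every convex domain in $\C^n$ containing no complex line is an
absolute Lipschitz retract for its Kobayashi distance, with a constant
depending only on $n$. In particular it satisfies, up to a constant factor,
Busemann's inequality for non-positive curvature along suitably chosen curves.
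One argument covers the Kobayashi, Thompson, Hilbert and quasihyperbolic
metrics. We also show that Kobayashi geodesics satisfy no uniform inequality of
this kind.
\end{abstract}

\section{Introduction}

Let $U$ be a non-empty open convex subset of $\R^m$. A \emph{Finsler metric} on
$U$ is a continuous function $F:U\times\R^m\to[0,\infty)$ such that each
$F(x,\cdot)$ is a norm. Its distance $d(x,y)$ is the infimum of the lengths
$\int F(\gamma,\dot\gamma)\,dt$ of piecewise $C^1$ curves from $x$ to $y$, and
$F$ is \emph{complete} if $d$ is. We call $F$ \emph{jointly convex} if
\[
\{(x,v)\in U\times\R^m : F(x,v)\le1\}
\]
is a convex subset of $\R^{2m}$.

The usual intrinsic metrics of convex domains are of this type.
\begin{itemize}
\item
Let $D\subset\C^n$ be a convex domain containing no complex line, and let
$\disc$ be the unit disc. The \emph{Kobayashi metric} is
\[
\kappa_D(z,v):=\inf\{1/t : t>0,\ h:\disc\to D \mbox{ holomorphic},\
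h(0)=z,\ h'(0)=tv\}.
\]
It is complete and continuous, and its distance is the Kobayashi distance
$d_K$~\cite{barth,royden}. It is jointly convex because a convex combination of
holomorphic maps into $D$ is again such a map.
\item
On the interior of a closed pointed cone, \emph{Thompson's metric} is the
distance of the Finsler metric with unit balls
$\{v:-x\le v\le x\}$~\cite{nussbaum}. These inequalities are linear in $(x,v)$.
\item
On a bounded convex domain $U$, the unit balls
$(\overline U-x)\cap(x-\overline U)$ define a complete jointly convex metric.
\emph{Hilbert's metric}, the logarithm of the cross ratio, lies between its
distance and twice its distance.
\item
The \emph{quasihyperbolic metric} $|v|/\dist(x,\partial U)$ of a convex domain
$U\ne\R^m$ is complete, and it is jointly convex because
$\dist(\cdot,\partial U)$ is concave.
\end{itemize}

Such spaces are seldom CAT(0). Gromov~\cite[6.D$_3$]{gromov} argued for a
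notion of non-positive curvature wide enough to include normed spaces and
Hilbert geometries, and Busemann's notion suggests a form for it. Given a curve
$\phi(\cdot;x,y):[0,1]\to U$ from $x$ to $y$ for each pair of points, one asks
for an inequality
\begin{equation}
\label{eqn:busemann}
d\big(\phi(s;u,x),\phi(s;u,y)\big)\le c(s)\,d(x,y).
\end{equation}
Busemann's condition is that this hold along geodesics with $c(s)=s$.

Nussbaum and Walsh~\cite{nw} proved~(\ref{eqn:busemann}) for the Thompson and
Hilbert geometries, along explicit straight-line geodesics. When the points are
unrestricted, their factors are $c(s)=2-s$ and $c(s)=1$ respectively. They
concluded that these geometries are semihyperbolic in the sense
of~\cite{alonso}. Recent applications of their geodesics may be found
in~\cite{dsz}.

The Kobayashi metric is the complex counterpart of these two. Indeed, the
Thompson geometry of a cone is, up to a factor $2$, a real slice of the
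Kobayashi geometry of the tube over it; compare~\cite{vesentini}. There is no
formula for Kobayashi geodesics, however, and the known curvature results need
extra hypotheses. A smoothly bounded convex domain is Gromov hyperbolic exactly
when it has finite type~\cite{zimmer}; see also~\cite{gaussier}. Wang and
Zimmer~\cite{wangzimmer} obtain a linear isoperimetric inequality from an
expansion condition at the boundary. Liu and Wang~\cite{liuwang} show that the
CAT(0) condition restricts the boundary. We know of no earlier inequality of the
form~(\ref{eqn:busemann}) for the Kobayashi distance of a general convex
domain.

We prove such an inequality with $c(s)$ proportional to $s$, as part of a
stronger statement. Below, $W_1$ denotes the $1$-Wasserstein distance.

\begin{theorem}
\label{thm:main}
For each $m\ge1$ there is a constant $\Lambda_m$ such that the following hold
for every complete jointly convex Finsler metric on a convex domain
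$U\subset\R^m$.
\begin{enumerate}
\item[(i)]
Let $A$ be a non-empty subset of a metric space $Z$. Every $L$-Lipschitz map
$A\to(U,d)$ extends to a $\Lambda_mL$-Lipschitz map $Z\to(U,d)$.
\item[(ii)]
There is a map $\beta$ from the finitely supported probability measures on $U$
to $U$ such that $\beta(\delta_x)=x$ and
$d(\beta(\mu),\beta(\nu))\le\Lambda_mW_1(\mu,\nu)$. In particular, the curves
$\phi(s;x,y):=\beta((1-s)\delta_x+s\delta_y)$ satisfy
\begin{align}
\label{eqn:convex}
d\big(\phi(s;x,y),\phi(s;x',y')\big)
   &\le\Lambda_m\big[(1-s)\,d(x,x')+s\,d(y,y')\big],\\
\label{eqn:speed}
d\big(\phi(s;x,y),\phi(t;x,y)\big)&\le\Lambda_m|s-t|\,d(x,y).
\end{align}
\end{enumerate}
\end{theorem}
A space with property~(i) is called an \emph{absolute Lipschitz retract}. The
theorem applies with $m=2n$ to every convex domain in $\C^n$ containing no
complex line, with no assumption on its boundary. It applies to Hilbert's metric
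with constant $2\Lambda_m$. For the Thompson and Hilbert geometries, the factor
it gives in~(\ref{eqn:busemann}) tends to zero with $s$, uniformly in the
points, which the factors of~\cite{nw} do not.

The proof gives $\log\Lambda_m=O(m^2)$. Some growth is necessary in~(i), since
Euclidean $m$-space already requires a constant of order
$\sqrt m$~\cite{benyamini}. For maps defined on spheres, the dependence on the
dimension disappears.

\begin{theorem}
\label{thm:spheres}
Let $(U,d)$ be a bounded convex domain in a complex Banach space with its
Kobayashi distance, or the interior of a normal cone in a real Banach space with
Thompson's metric. For each $k\ge1$, every $L$-Lipschitz map from the Euclidean
unit sphere $S^k$ to $(U,d)$ extends to a $9L$-Lipschitz map on the unit ball.
\end{theorem}
The constant depends neither on $U$ nor on $k$.

The curves in Theorem~\ref{thm:main} are not geodesics,
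although~(\ref{eqn:speed}) bounds their length by $\Lambda_md(x,y)$. This cannot
be avoided: the geodesic statement of~\cite{nw} has no uniform analogue for
complex domains.

\begin{theorem}
\label{thm:geodesics}
For every $L>0$ there is a bounded convex domain in $\C^2$ with the following
property. However one chooses a Kobayashi midpoint $m_{xy}$ for each pair of
points $x$ and $y$, there are points $u$, $x$ and $y$ with
\[
d_K(m_{ux},m_{uy})>L\,d_K(x,y)+L.
\]
\end{theorem}

To prove Theorem~\ref{thm:main}, we attach to each point of $Z$ an increasing
family of convex subsets of $U$, and then select a point from the family.
Extension by way of convex sets goes back at least to Lang, Pavlovi\'c and
Schroeder~\cite{lps}, and selection by Steiner points is
classical~\cite{shvartsman,fefferman}. The difficulty here is that the error of
the selection is measured in the norm $F$ \emph{at the selected point}, and
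these norms vary enormously across each set. We deal with this in two steps. The
first is a selection lemma whose error is controlled by the shape of the family
itself, with no background norm. The second is to average selections from a
sequence of shrinking parameter intervals. Joint convexity then makes the unit
ball at the average large enough to absorb all the errors.

Theorem~\ref{thm:main} yields two further properties that are usually derived
from non-positive curvature. We write $\mathbf M$ for the mass of an integral
current in the sense of~\cite{ambrosio}.

\begin{corollary}
\label{cor:filling}
Let $(U,d)$ be as in Theorem~\ref{thm:main}. For each $k\ge1$, every integral
$k$-cycle $T$ in $(U,d)$ bounds an integral current $S$ with
$\mathbf M(S)\le c\,\mathbf M(T)^{(k+1)/k}$, where $c$ depends only on $k$ and
$m$. Moreover, every asymptotic cone of $(U,d)$ is contractible.
\end{corollary}

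Absolute Lipschitz retracts were previously known among non-positively curved
spaces of finite Nagata dimension, such as homogeneous or pinched Hadamard
manifolds~\cite{lps,langschlichenmaier}. Our argument needs no bound on the
Nagata dimension. We do not prove that the curves $\phi$ can be made
quasi-geodesic, as the definition of semihyperbolicity in~\cite{alonso}
requires, or invariant under automorphisms. These two questions remain open in
the Kobayashi case.

\section{Proofs}

Let $F$ be a complete jointly convex Finsler metric on $U\subset\R^m$. By the
Hopf--Rinow theorem, closed balls of $(U,d)$ are compact. For a linear
functional $\xi$ on $\R^m$, put
\[
b(x,\xi):=\max\{\xi(v):F(x,v)\le1\}.
\]
This is the dual norm, so $F(x,v)\le r$ if and only if $\xi(v)\le r\,b(x,\xi)$
for all $\xi$. Joint convexity is equivalent to the concavity of $b(\cdot,\xi)$
for each $\xi$.

We use the following facts from~\cite{schneider}. Here $h_K$ is the support
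function of $K$, and $\sigma$ is the uniform probability measure on $S^{m-1}$.

\begin{proposition}
\label{prp:steiner}
Let $K\subset\R^m$ be a non-empty compact convex set.
\begin{enumerate}
\item[(i)]
The Steiner point $\St(K):=m\int h_K(\omega)\,\omega\,d\sigma(\omega)$ lies in
$K$, and $\St(K+v)=\St(K)+v$. Also, $\St$ is $m$-Lipschitz for the Hausdorff
distance.
\item[(ii)]
If $c$ is the centroid of $K$ and $y\in K$, then $c-(y-c)/m\in K$.
\end{enumerate}
\end{proposition}

The next result is due to Wenger~\cite{wenger}.

\begin{proposition}
\label{prp:wenger}
For each $k\ge1$ there is a constant $c_k$ such that every integral $k$-cycle
$T$ in a Banach space bounds an integral current of mass at most
$c_k\mathbf M(T)^{(k+1)/k}$.
\end{proposition}

We record two consequences of joint convexity. For the Kobayashi distance, the
first is well known; see~\cite{kuczumow}.

\begin{lemma}
\label{lem:basic}
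For any convex weights $\lambda_1,\dots,\lambda_N$ and points $x_i,y_i\in U$,
\begin{equation}
\label{eqn:max}
d\Big(\sum_i\lambda_ix_i,\sum_i\lambda_iy_i\Big)\le\max_id(x_i,y_i).
\end{equation}
In particular, balls are convex. If $K\subset U$ is compact and convex, with
centroid $c$, then $b(c,\xi)\ge b(y,\xi)/(m+1)$ for all $y\in K$ and all $\xi$.
\end{lemma}
\begin{proof}
Let $r>\max_id(x_i,y_i)$. Join $x_i$ to $y_i$ by a curve
$\gamma_i:[0,1]\to U$ with $F(\gamma_i,\dot\gamma_i)\le r$. By joint convexity,
$\sum_i\lambda_i\gamma_i$ satisfies the same bound. This
proves~(\ref{eqn:max}).

By Proposition~\ref{prp:steiner}, we can write $c=(y+my')/(m+1)$ with $y'\in K$.
The last claim follows since $b(\cdot,\xi)$ is concave and non-negative.
\end{proof}

\subsection{Finite dimension}

A \emph{filtration} in $\R^m$ is a non-decreasing family
$\bD=(D_\tau)_{0\le\tau\le1}$ of non-empty compact convex sets. Two filtrations
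are \emph{$\epsilon$-interleaved} if $D_\tau\subset D'_{\tau+\epsilon}$ and
$D'_\tau\subset D_{\tau+\epsilon}$ for all $\tau\in[0,1-\epsilon]$. Define
\[
C_0:=1,\qquad C_m:=2^{m+4}m^2(m+1)\,C_{m-1}.
\]

\begin{lemma}
\label{lem:select}
For each $m\ge0$, one can assign to every filtration $\bD$ in $\R^m$ a point
$s_m(\bD)\in D_1$ so that
\[
s_m(\bD)-s_m(\bD')\in C_m\,\epsilon\,(D_1-D_1)
\]
whenever $\bD$ and $\bD'$ are $\epsilon$-interleaved and $0<\epsilon\le1/C_m$.
\end{lemma}
\begin{proof}
We use induction on $m$, the case $m=0$ being trivial.

It suffices to treat filtrations whose sets have non-empty interior. Indeed,
adding the Euclidean ball of radius $1/n$ to every set preserves interleavings.
For a general filtration we may therefore take the limit, along a fixed
non-principal ultrafilter, of the points selected from these enlargements.

Put $a:=1/(4m+4)$. Throughout, $\bD'$ is $\epsilon$-interleaved with $\bD$, and
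a prime marks the objects constructed from $\bD'$. Note that
$\epsilon/a\le1/C_{m-1}\le1$. We use the following observation twice. Suppose
$\psi$ is monotone on $[t-a,t+2a]$, and $\psi'(\tau)$ lies between
$\psi(\tau-\epsilon)$ and $\psi(\tau+\epsilon)$ for $\tau\in[t,t+a]$. Then
\begin{equation}
\label{eqn:mean}
\bigg|\frac1a\int_t^{t+a}(\psi-\psi')\,d\tau\bigg|
\le\frac\epsilon a\,\big|\psi(t+2a)-\psi(t-a)\big|.
\end{equation}

\emph{Step 1: a frame adapted to $\bD$.}
Let $\Delta_\tau:=D_\tau-D_\tau$, and let $e_1,\dots,e_m$ be the coordinate
functionals. For $1\le i\le m$, put
\[
V_i:=\{v:e_1(v)=\dots=e_{i-1}(v)=0\},\qquad
L_i(\tau):=\max_{\Delta_\tau\cap V_i}e_i .
\]
Each $L_i$ is positive and non-decreasing, and $L_i'(\tau)$ lies between
$L_i(\tau-\epsilon)$ and $L_i(\tau+\epsilon)$ for
$\tau\in[\epsilon,1-\epsilon]$. For $0\le\theta\le1$, define
\[
Q^i_\theta:=\big\{\zeta\in\operatorname{span}(e_1,\dots,e_{i-1}):
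|e_i+\zeta|\le L_i\big((4i+\theta)a\big)\mbox{ on }\Delta_{(4i-\theta)a}\big\}.
\]
These sets are compact, convex and non-decreasing in $\theta$. The Hahn--Banach
theorem, applied to $e_i|_{V_i}$ and the norm with unit ball $\Delta_{4ia}$,
shows that $Q^i_0$ is non-empty. So they form a filtration $\mathbf Q^i$ in a
space of dimension $i-1<m$. It is $(\epsilon/a)$-interleaved with its primed
counterpart. Set
\[
\zeta_i:=s_{i-1}(\mathbf Q^i),\qquad
c_i:=\frac1a\int_{(4i+2)a}^{(4i+3)a}\frac{d\tau}{L_i(\tau)},\qquad
r_i:=c_i(e_i+\zeta_i).
\]
The linear map $T:=(r_1,\dots,r_m)$ is triangular with positive diagonal, and so
is invertible.

Write $\ell_i:=L_i((4i+1)a)$. Both $c_i$ and $c_i'$ are at most $1/\ell_i$.
Since $\zeta_i\in Q^i_1$, we obtain
\begin{equation}
\label{eqn:rows}
|r_i|\le1\quad\mbox{on }\Delta_{(4i-1)a}.
\end{equation}
By~(\ref{eqn:mean}), we have $|c_i-c_i'|\le\epsilon/(a\ell_i)$. By the induction
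hypothesis, $|\zeta_i-\zeta_i'|\le2C_{m-1}\ell_i\epsilon/a$ on
$\Delta_{(4i-1)a}$. As
$r_i-r_i'=(c_i-c_i')(e_i+\zeta_i)+c_i'(\zeta_i-\zeta_i')$, it follows that
\begin{equation}
\label{eqn:rowdiff}
|r_i-r_i'|\le3C_{m-1}\epsilon/a\quad\mbox{on }\Delta_{3a}.
\end{equation}

\emph{Step 2: the frame detects $\Delta_1$.}
We claim that
\begin{equation}
\label{eqn:cube}
\max_i|r_i(v)|\le1\quad\Longrightarrow\quad v\in2^m\Delta_1 .
\end{equation}
Starting from $v_1:=v$, we construct vectors $v_i\in V_i$ with
$|r_k(v_i)|\le2^{i-1}$ for all $k\ge i$. Given $v_i$, we have
$r_i(v_i)=c_ie_i(v_i)$, and so
\[
|e_i(v_i)|\le2^{i-1}/c_i\le2^{i-1}L_i\big((4i+3)a\big).
\]
Hence there is $u_i\in V_i\cap2^{i-1}\Delta_{(4i+3)a}$ with
$e_i(u_i)=e_i(v_i)$. Put $v_{i+1}:=v_i-u_i$. For $k>i$ we have
$4i+3\le4k-1$, so~(\ref{eqn:rows}) gives $|r_k(u_i)|\le2^{i-1}$ and therefore
$|r_k(v_{i+1})|\le2^i$. Finally $v_{m+1}=0$, so
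$v=\sum_iu_i\in2^m\Delta_1$.

\emph{Step 3: the selection.}
Let $M$ be the convex body with support function
$a^{-1}\int_a^{2a}h_{D_\tau}\,d\tau$, and define
\[
s=s_m(\bD):=T^{-1}\St(TM).
\]
Then $s\in M\subset D_{2a}\subset D_1$. Likewise
$s'\in M'\subset D'_{2a}\subset D_{3a}$.

By~(\ref{eqn:mean}), for every functional $\xi$,
\[
|h_M(\xi)-h_{M'}(\xi)|\le\frac\epsilon a\,\max_{\Delta_{3a}}\xi .
\]
By~(\ref{eqn:rows}), the set $T\Delta_{3a}$ lies in the Euclidean ball of radius
$\sqrt m$. So the Hausdorff distance between $T(M-s')$ and $T(M'-s')$ is at most
$\sqrt m\,\epsilon/a$. Since $M'-s'\subset\Delta_{3a}$,
inequality~(\ref{eqn:rowdiff}) bounds the Hausdorff distance between $T(M'-s')$
and $T'(M'-s')$ by $3\sqrt m\,C_{m-1}\epsilon/a$.

The Steiner point of $T(M-s')$ is $T(s-s')$, and that of $T'(M'-s')$ is $0$.
Proposition~\ref{prp:steiner} now gives
$|T(s-s')|\le4m^2C_{m-1}\epsilon/a$. By~(\ref{eqn:cube}), we conclude that
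$s-s'\in C_m\epsilon\Delta_1$.
\end{proof}

We turn to the extension problem. Rescaling the metric of $Z$ and embedding $Z$
isometrically in a normed space, we may assume that $Z$ is a normed space and
that the given map $f:A\to U$ is $1$-Lipschitz. Since $U$ is complete, we may
also assume that $A$ is closed.

For $z\in Z\setminus A$, put $\rho(z):=\dist(z,A)$ and
\[
u_z(y):=\inf_{a\in A}\big[\,2\|z-a\|+d(f(a),y)\,\big],\qquad y\in U.
\]
For $t>2\rho(z)$, let $K_t(z)$ be the closed convex hull of $\{u_z<t\}$. Since
$|u_z-u_{z'}|\le2\|z-z'\|$, we have
\begin{equation}
\label{eqn:interleave}
K_t(z)\subset K_{t+2\|z-z'\|}(z').
\end{equation}

Fix $z$, write $\rho:=\rho(z)$, and choose $a_0\in A$ with
$\|z-a_0\|\le2\rho$. For all $a\in A$ and $y\in U$,
\begin{equation}
\label{eqn:azero}
d(f(a_0),y)\le2\rho+\|z-a\|+d(f(a),y).
\end{equation}
This has two consequences. First, because balls are convex, $K_t(z)$ is a
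compact subset of the closed ball of radius $t+2\rho$ about $f(a_0)$. Second,
the infimum defining $u_z$ may be restricted to points $a$ with
$\|z-a\|\le6\rho$, since $a_0$ does at least as well as any other $a$.

For $j\ge0$ and a functional $\xi$, define
\[
t_j:=(15-2^{-j})\rho,\qquad
E_j(\xi):=\max_{y\in K_{t_j}(z)}b(y,\xi),\qquad
w_j(\xi):=\max_{K_{t_j}(z)}\xi-\min_{K_{t_j}(z)}\xi ,
\]
and let $\lambda_j:=3\cdot4^{-j-1}$, so that $\sum_j\lambda_j=1$. The following
inequality is of Hardy type.

\begin{lemma}
\label{lem:hardy}
For every functional $\xi$,
\[
\sum_{j\ge0}\lambda_j\,2^j\,w_{j+1}(\xi)\le184\,\rho\sum_{j\ge0}\lambda_jE_j(\xi).
\]
\end{lemma}
\begin{proof}
Suppose $u_z(y)<t_j$. Then there are a point $a\in A$ with $\|z-a\|\le6\rho$ and
a curve $\gamma$ from $f(a)$ to $y$ of length less than $t_j-2\|z-a\|$. This
curve lies in $\{u_z<t_j\}$. Along any part of it, $\xi$ therefore changes by at
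most $E_j(\xi)$ times the length of that part.

Let $j=0$, so that $t_0=14\rho$. Since $d(f(a_0),f(a))\le8\rho$, we can join
$f(a_0)$ to $f(a)$ by a curve of length less than $9\rho$. On this curve
$u_z<4\rho+9\rho<t_0$. Hence $|\xi(y)-\xi(f(a_0))|\le23\rho E_0(\xi)$, and so
$w_0\le46\rho E_0$.

Let $j\ge1$. Remove from the end of $\gamma$ an arc of length
$t_j-t_{j-1}=2^{-j}\rho$, or all of $\gamma$ if it is shorter than this. The new
endpoint lies in $\{u_z<t_{j-1}\}$; in the second case this holds because
$u_z(f(a))\le12\rho$. Hence $w_j\le w_{j-1}+2\cdot2^{-j}\rho E_j$.

Thus $w_j\le46\rho\sum_{i\le j}2^{-i}E_i$ for all $j$. Exchanging the order of
summation and using $\sum_{j\ge i-1}2^{-j}\le2^{2-i}$, we get
\[
\sum_j\lambda_j2^jw_{j+1}
\le\frac34\cdot46\rho\sum_i2^{-i}E_i\,2^{2-i}
=184\rho\sum_i\lambda_iE_i .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $z\in Z\setminus A$ and $2\rho(z)<s\le t$, define
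\[
P(z;s,t):=\Big\{y\in K_t(z):\
b(y,\xi)\ge\frac{b(y',\xi)}{m+1}\mbox{ for all $y'\in K_s(z)$ and all $\xi$}\Big\}.
\]
This set is compact, and it is convex because $b(\cdot,\xi)$ is concave. By
Lemma~\ref{lem:basic}, it contains the centroid of $K_s(z)$. It grows as $s$
decreases and as $t$ increases. For each $j\ge0$ we therefore have a filtration
$\bD^j(z)$ given by
\[
D^j_\tau(z):=P\Big(z;\ \big(15-(3+\tau)2^{-j-2}\big)\rho(z),\
\big(15-(3-\tau)2^{-j-2}\big)\rho(z)\Big).
\]
Its largest set is $P(z;t_j,t_{j+1})$. Put
\[
y_j(z):=s_m(\bD^j(z)),\qquad g(z):=\sum_{j\ge0}\lambda_jy_j(z),
\]
and let $g:=f$ on $A$. We show that $g$ is $\Lambda_m$-Lipschitz, where
\[
\Lambda_m:=136\cdot184\,(m+1)\,C_m .
\]

Fix $z\notin A$ and keep the notation introduced above. Every $y_j(z)$ lies in
the compact convex set $K_{15\rho}(z)$, and so $g(z)$ does too. Hence
$d(g(z),f(a_0))\le17\rho$, and for every $a\in A$,
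\begin{equation}
\label{eqn:boundary}
d(g(z),g(a))\le17\rho+2\rho+\|z-a\|\le20\|z-a\|.
\end{equation}
Since $y_j(z)\in P(z;t_j,t_{j+1})$, concavity gives
\begin{equation}
\label{eqn:deep}
b(g(z),\xi)\ge\frac1{m+1}\sum_j\lambda_jE_j(\xi)\qquad\mbox{for all $\xi$}.
\end{equation}

Now let $z'$ satisfy $0<\delta:=\|z-z'\|\le\rho/2$.
By~(\ref{eqn:interleave}), we have
$P(z;s,t)\subset P(z';s-2\delta,t+2\delta)$ whenever both sides are defined, and
similarly with $z$ and $z'$ exchanged. Replacing $\rho(z)$ by $\rho(z')$ changes
each of the two parameters in $D^j_\tau$ by at most $15\delta$. On the other
hand, increasing $\tau$ by $\epsilon$ moves each of them outwards by at least
$2^{-j-3}\rho\,\epsilon$, at $z$ as well as at $z'$. So $\bD^j(z)$ and
$\bD^j(z')$ are $\epsilon_j$-interleaved, where
\[
\epsilon_j:=17\cdot2^{j+3}\delta/\rho=136\cdot2^j\delta/\rho ,
\]
as long as $\epsilon_j\le1$.

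Write $g(z')-g(z)=v_1+v_2$, where $v_1$ is the sum of the terms
$\lambda_j(y_j(z')-y_j(z))$ with $\epsilon_j\le1/C_m$. By
Lemma~\ref{lem:select}, Lemma~\ref{lem:hardy} and~(\ref{eqn:deep}), every
functional $\xi$ satisfies
\[
\xi(v_1)\le\sum_j\lambda_jC_m\epsilon_j\,w_{j+1}(\xi)
\le136\cdot184\,C_m\,\delta\sum_j\lambda_jE_j(\xi)
\le\Lambda_m\,\delta\,b(g(z),\xi).
\]
That is, $F(g(z),v_1)\le\Lambda_m\delta$.

The remaining indices satisfy $2^{-j}<136\,C_m\delta/\rho$, so their total
weight is $O(\delta^2)$. By~(\ref{eqn:interleave}), all the points $y_j(z)$ and
$y_j(z')$ lie in the fixed compact set $K_{24\rho}(z)$. Hence
$v_2=O(\delta^2)$. Since $F$ is continuous, we may estimate the distance along
the straight segment from $g(z)$ to $g(z')$, and obtain
\[
\limsup_{z'\to z}\frac{d(g(z),g(z'))}{\|z-z'\|}\le\Lambda_m .
\]

This holds at every point outside $A$, so $g$ is $\Lambda_m$-Lipschitz on each
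line segment that misses $A$. If a segment $[z,z']$ contains a point $a$ of $A$,
then~(\ref{eqn:boundary}) gives
\[
d(g(z),g(z'))\le20\|z-a\|+20\|a-z'\|=20\|z-z'\|.
\]
This proves~(i).

For~(ii), fix $o\in U$ and consider the isometric embedding
$\iota:U\to\ell^\infty(U)$ given by $\iota(x):=d(x,\cdot)-d(o,\cdot)$. By~(i),
there is a $\Lambda_m$-Lipschitz map $R:\ell^\infty(U)\to U$ such that
$R\circ\iota$ is the identity. Put $\beta(\mu):=R(\int\iota\,d\mu)$. For any
coupling $\pi$ of $\mu$ and $\nu$,
\[
\Big\|\int\iota\,d\mu-\int\iota\,d\nu\Big\|_\infty\le\int d(x,y)\,d\pi(x,y).
\]
So $\beta$ is $\Lambda_m$-Lipschitz for $W_1$. The obvious couplings
give~(\ref{eqn:convex}) and~(\ref{eqn:speed}).
\end{proof}

\subsection{Arbitrary dimension}

In this subsection $(U,d)$ is as in Theorem~\ref{thm:spheres}. In both cases $d$
induces the norm topology. Discs have been filled using barycentres before, for
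instance in~\cite{creutz}. The point here is that the weak
inequality~(\ref{eqn:max}) is enough.

\begin{lemma}
\label{lem:average}
Let $f_1$ and $f_2$ be Borel maps from a probability space into a compact subset
of $U$. Then their integrals lie in $U$, and
\[
d\Big(\int f_1,\int f_2\Big)\le\sup_\omega d(f_1(\omega),f_2(\omega)).
\]
\end{lemma}
\begin{proof}
We first check~(\ref{eqn:max}). For Thompson's metric it holds because
$d(x,y)\le r$ is equivalent to the linear inequalities $e^{-r}x\le y\le e^rx$ in
the order of the closed cone.

For the Kobayashi distance, let $r>\max_id(x_i,y_i)$. Subdivide chains of
holomorphic discs from $x_i$ to $y_i$, adding constant discs if necessary. For
large $N$ we obtain chains with exactly $N$ steps, each of Poincar\'e length at
most $r/N$. After reparametrising, each step goes from $h(0)$ to $h(t)$ for a
holomorphic map $h:\disc\to U$, where $t$ is a fixed point of $\disc$ at
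distance $r/N$ from $0$. Taking convex combinations of these maps, step by step,
proves~(\ref{eqn:max}).

The closed convex hull of a compact subset of $U$ is a compact subset of $U$. To
finish, approximate $f_1$ and $f_2$ uniformly by simple functions on a common
partition, apply~(\ref{eqn:max}), and use the continuity of $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spheres}]
Let $f:S^k\to U$ be $L$-Lipschitz. For each $g\in SO(k+1)$ choose, in a Borel
way, a skew-symmetric matrix $X_g$ of operator norm at most $\pi$ with
$\exp X_g=g$. Using Haar probability measure, define
\[
H(x,s):=\int f\big(\exp(sX_g)x\big)\,dg,\qquad x\in S^k,\ s\in[0,1].
\]
Then $H(x,0)=f(x)$. Since the group acts transitively, $H(x,1)$ is a point $p$
that does not depend on $x$. By Lemma~\ref{lem:average},
\[
d\big(H(x,s),H(x',s')\big)\le L\big(|x-x'|+\pi|s-s'|\big).
\]
Extend $f$ by sending $y$ to $H(y/|y|,2-2|y|)$ if $1/2\le|y|\le1$, and to $p$ if
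$|y|\le1/2$. Both arguments of $H$ are $2$-Lipschitz functions of $y$ on the
annulus. So the extension is $(2+2\pi)L$-Lipschitz, and $2+2\pi<9$.
\end{proof}

\subsection{Kobayashi geodesics}

Our examples are thin complex neighbourhoods of a hemisphere. On the open unit
disc of $\R^2$, let
\[
F(x,v):=\Big(|v|^2+\frac{(x\cdot v)^2}{1-|x|^2}\Big)^{1/2}.
\]
This is the round metric of the upper hemisphere in the coordinates given by
vertical projection. We write $d_S$ for the spherical distance, which extends
continuously to the closed disc. The dual norm is
$(|\xi|^2-(x\cdot\xi)^2)^{1/2}$, which is concave in $x$. So $F$ is jointly
convex, and for $\epsilon>0$ the set
\[
\Omega_\epsilon:=\{x+iy\in\C^2:\ x,y\in\R^2,\ |x|<1,\ F(x,y)<\epsilon\}
\]
is a bounded convex domain. Let $\kappa_\epsilon$ and $d_\epsilon$ be its
Kobayashi metric and distance, each multiplied by $4\epsilon/\pi$.

Complex conjugation is an isometry of $\Omega_\epsilon$. By joint convexity, the
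map $z\mapsto\re z=(z+\bar z)/2$ therefore does not increase lengths. Neither
does the holomorphic self-map $z\mapsto rz$, for $0<r<1$.

\begin{lemma}
\label{lem:limit}
Let $\epsilon\to0$ along a sequence. If $x$ and $y$ are points of the open unit
disc of $\R^2$, then $\limsup d_\epsilon(x,y)\le d_S(x,y)$. If $p_\epsilon$ and
$q_\epsilon$ are points of this disc converging to points $p$ and $q$ of its
closure, then $\liminf d_\epsilon(p_\epsilon,q_\epsilon)\ge d_S(p,q)$.
\end{lemma}
\begin{proof}
We first show that $\kappa_\epsilon(x,v)\to1$, uniformly for $x$ in a compact
subset of the disc and real $v$ with $F(x,v)=1$. Recall that the Kobayashi
metric of the strip $\{|\im\zeta|<1\}$ has density $\pi/4$ at $0$.

Fix $R>0$ and $\eta\in(0,1)$. For small $\epsilon$, the map
$\zeta\mapsto x+\epsilon\zeta v$ sends the rectangle
$\{|\re\zeta|<R,\ |\im\zeta|<1-\eta\}$ into $\Omega_\epsilon$. Letting these
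rectangles exhaust the strip gives the upper bound.

For the lower bound, suppose that $x_\epsilon\to x$ and $v_\epsilon\to v$. Let
$h_\epsilon:\disc\to\Omega_\epsilon$ be holomorphic, with
$h_\epsilon(0)=x_\epsilon$ and
$h_\epsilon'(0)=\epsilon t_\epsilon v_\epsilon$, where $t_\epsilon>0$. The maps
$g_\epsilon:=(h_\epsilon-x_\epsilon)/\epsilon$ vanish at $0$ and have uniformly
bounded imaginary parts, so they form a normal family. In particular
$h_\epsilon\to x$ locally uniformly. Hence every limit $g$ of the $g_\epsilon$
satisfies $F(x,\im g)\le1$. Choose $\xi\in\R^2$ of dual norm $1$ at $x$ with
$\xi\cdot v=1$. Then $\xi\cdot g$ maps $\disc$ into the strip, and the Schwarz
lemma gives $\limsup t_\epsilon\le4/\pi$. This is the lower bound.

The first assertion now follows by integrating along the spherical geodesic. For
the second, fix $r<1$. The map $z\mapsto r\re z$ does not increase lengths, and
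it sends every curve of $\Omega_\epsilon$ into the real disc of radius $r$.
Hence
\[
d_\epsilon(p_\epsilon,q_\epsilon)\ge(1-o(1))\,d_S(rp_\epsilon,rq_\epsilon).
\]
Let $\epsilon\to0$ and then $r\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geodesics}]
Suppose the theorem fails for some $L$. Then each $\Omega_\epsilon$ has a choice
of midpoints $m^\epsilon_{xy}$ such that, for all $u$, $x$ and $y$,
\[
d_\epsilon(m^\epsilon_{ux},m^\epsilon_{uy})\le L\,d_\epsilon(x,y)+4\epsilon L/\pi .
\]
Take $u$, $x$ and $y$ to be real. The point $\re m^\epsilon_{ux}$ is within
$d_\epsilon(u,x)/2$ of both $u$ and $x$. By Lemma~\ref{lem:limit}, each of its
limit points as $\epsilon\to0$ is within spherical distance $d_S(u,x)/2$ of
both. So it converges to the spherical midpoint $m^S_{ux}$. Applying $\re$ and
Lemma~\ref{lem:limit} to the displayed inequality, we find that
\[
d_S(m^S_{ux},m^S_{uy})\le L\,d_S(x,y)
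\]
throughout the open hemisphere.

Now consider the points $u:=(\cos\theta,0,\sin\theta)$ and
$x_\pm:=(-\cos^2\theta,\pm\cos\theta\sin\theta,\sin\theta)$ of the hemisphere,
and let $\theta$ decrease to $0$. Then $d_S(x_+,x_-)\le2\theta\to0$, whereas the
midpoints $m^S_{ux_\pm}$ tend to the distinct points $(0,\pm1,2)/\sqrt5$. This
is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:filling}]
Let $\iota$ and $R$ be as in the proof of Theorem~\ref{thm:main}(ii). By
Proposition~\ref{prp:wenger}, the cycle $\iota_\#T$ bounds an integral current
$S_0$ in $\ell^\infty(U)$ of mass at most $c_k\mathbf M(T)^{(k+1)/k}$. Then
$S:=R_\#S_0$ has boundary $T$, and
$\mathbf M(S)\le\Lambda_m^{k+1}\mathbf M(S_0)$.

Inequalities~(\ref{eqn:convex}) and~(\ref{eqn:speed}) are unchanged when $d$ is
rescaled. So $\phi$ induces, on each asymptotic cone, a family of curves
satisfying the same inequalities. For a fixed point $u$ of the cone, the map
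$(s,x)\mapsto\phi(s;u,x)$ is then a continuous homotopy from the constant map
$u$ to the identity.
\end{proof}

\end{document}
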